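# Multiscale inference on the number of modes of a multivariate density: the exact order of the significance threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many observations are needed to establish at a given confidence level that a density on $\mathbb R^d$, $d\ge2$, has a mode in a given region, or has more than one mode. On the real line such statements need no smoothness assumption. In higher dimensions their cost is dictated by the roughest density for which the level is guaranteed, even if the true density is infinitely smooth. If the level is to hold over a Hölder class of order $\beta$, the smallest depth of a valley that can be certified is of order $n^{-\beta/(2\beta+d)}$ for $d\ge3$ and $(n\sqrt{\log n})^{-\beta/(2\beta+2)}$ for $d=2$, compared with $n^{-1/2}$ for $d=1$. The lower bound holds for every smooth shape with non-degenerate critical points. It is attained by a multiscale confidence bound for the number of modes which is valid for every sample size. We also obtain the weakest Hölder condition under which unimodality can be tested, and the rate at which a mode can be localized with confidence.

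Keywords and Phrases: modes, unimodality, multiscale tests, multivariate density, percolation

AMS Subject Classification: 62G10, 62G15, 62G20

## 1 Introduction

An X-ray telescope records the positions of single photons, and a source appears as a peak of their density. If a faint peak lies next to a brighter one, the observer wants to know whether a genuine valley separates the two. The same question arises whenever clusters are identified with modes. In statistical terms, one asks for a lower confidence bound for the number of modes of a density $f$ in a region, based on independent observations $X_1,\dots,X_n$.

For univariate densities the problem is well understood. Tests of unimodality were proposed by Silverman (1981) and Hartigan and Hartigan (1985). Donoho (1988) showed that the number of modes admits a lower, but no upper, confidence bound without assumptions on $f$. Dümbgen and Walther (2008) gave simultaneous finite sample statements on regions of increase and decrease, and hence on the number and location of modes.

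For multivariate densities, rates for *estimating* a mode are known [see Tsybakov (1990), Arias-Castro et al. (2022) and Henneuse (2024)]. Statements of significance are harder to obtain. Burman and Polonik (2009) test for a dip on the line segment between two candidate modes, and Genovese et al. (2016) test the Hessian at modes of a kernel estimate. Fasy et al. (2014) and Kim et al. (2016) use uniform confidence bands for a smoothed density. Combined with a Hölder bound on the bias, such bands certify valleys of depth $(\log n/n)^{\beta/(2\beta+d)}$.

Two proposals avoid smoothing. Eckle et al. (2016), the starting point of the present work, extend the method of Dümbgen and Walther to wedges. They report a mode if the hypothesis of an increasing density is rejected on all wedges around a point. Walther and Zhao (2023) compare confidence intervals for the mean of $f$ over the rectangles of a partition. Both methods have finite sample guarantees, but these concern monotonicity on wedges and means over rectangles. To our knowledge it has remained open what a guarantee for the modes of $f$ itself costs, and whether the cost decreases when $f$ happens to be smooth.

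This paper answers both questions. Suppose that $f$ has height about $b$, that a mode is surrounded by a smooth valley of width $\rho$ and depth $b\delta$, and that the model allows a ridge of height $b\delta$ to be as thin as $w\ll\rho$. Then the sample size that is necessary and sufficient to certify the mode is
$$
n\asymp\frac1{b\delta^2w^d}\quad(d\ge3),\qquad\qquad n\asymp\frac1{b\delta^2w^2\sqrt{\log(\rho/w)}}\quad(d=2).
$$
Section 2 contains the lower bound. In Section 3 we construct a confidence bound which attains it without knowledge of $b$, $\delta$ or the shape of $f$. Consequences are collected in Section 4, and all proofs are given in Section 5.

Our arguments borrow from the literature on detecting a directed path in a noisy lattice. Arias-Castro et al. (2008) obtained lower bounds for that problem from the unpredictable paths of Benjamini et al. (1998) and Häggström and Mossel (1998). Chatterjee and Zeitouni (2018) introduced iterated quadratic statistics for it. Percolation was linked to density clusters by Hartigan (1981), and was used for detection by Arias-Castro and Grimmett (2013), among others. Two further difficulties arise here. The hidden ridge must remove the modes of $f$ without creating new ones. In the plane it may also wind freely and conceal its excess mass, which changes the logarithmic factor.

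## 2 Limits of testing for a mode

### 2.1 The univariate argument

Let $I_1<I_2<I_3$ be intervals. If the mean of a continuous density over $I_2$ exceeds its means over $I_1$ and $I_3$, the density has a mode. A feature of width $\rho$, height $b$ and depth $b\delta$ is therefore significant as soon as $nb\rho\delta^2$ is large.

The argument works because a low mean yields one low point, and one low point separates the line. For $d\ge2$ every path leading away from the peak has to contain a low point. Means over large sets do not exclude a thin ridge.

### 2.2 Assumptions and definitions

Throughout, $d\ge2$, $\beta>0$ and $\alpha\in(0,1)$ are fixed, and $\|\cdot\|$ is the Euclidean norm. Let $[f]_\beta$ be the largest Hölder constant, with exponent $\beta-\lceil\beta\rceil+1$, of the partial derivatives of $f$ of order $\lceil\beta\rceil-1$. We write $\mathcal F(\beta,L)$ for the set of densities on $\mathbb R^d$ with $[f]_\beta\le L$.

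**Definition 2.1.**

1. A *bump* of a continuous function $f$ is a non-empty bounded open set $V$ with $\max_{\overline V}f>\max_{\partial V}f$.
2. The *number of modes* $M(f,U)$ in an open set $U$ is the largest number of pairwise disjoint bumps contained in $U$. We call $f$ *unimodal* if $M(f,\mathbb R^d)\le1$.
3. A possibly randomized statistic $\hat M$ is *honest* for $(U,L)$ if $\mathbb P_f(\hat M\le M(f,U))\ge1-\alpha$ for all $f\in\mathcal F(\beta,L)$.

If all critical points are non-degenerate, $M(f,U)$ is the number of local maxima in $U$. A continuous density vanishing at infinity is unimodal exactly if all sets $\{f>t\}$, $t>0$, are connected.

We allow the region, the density and the model to depend on $n$.

**Assumption 2.2.** Let $U_n=x_n+\rho_n(0,1)^d$ and $f_n\in\mathcal F(\beta,L_n/2)$. On a fixed closed cube $Q$ containing $[0,1]^d$ in its interior,
$$
f_n(x_n+\rho_ny)=b_n\big(1+\delta_ng_n(y)\big)\ge b_n/2,\tag{2.1}
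$$
where $b_n>0$, $\delta_n\in(0,1]$, and $g_n\to g$ in $C^p(Q)$ with $p=\lceil\beta\rceil+2$. The critical points of $g$ are non-degenerate and lie in $(0,1)^d$, and $M_0\ge1$ of them are local maxima. Finally, $w_n:=(b_n\delta_n/L_n)^{1/\beta}$ satisfies $\rho_n/w_n\to\infty$.

Thus $M(f_n,U_n)=M_0$ for large $n$. The last condition says that the features of $f_n$ are wider than the thinnest features of the same height in $\mathcal F(\beta,L_n)$. The decisive quantity is
$$
\Lambda_n=\begin{cases}\lambda_n\sqrt{\log(\rho_n/w_n)},&d=2,\\ \lambda_n,&d\ge3,\end{cases}\qquad\text{where }\lambda_n=nb_n\delta_n^2w_n^d.\tag{2.2}
$$

### 2.3 A lower bound for every smooth shape

**Theorem 2.3.** *Let Assumption 2.2 hold and let $\epsilon>0$. There is a constant $c=c(g,\beta,\epsilon)>0$ such that, if $\limsup\Lambda_n\le c$, then for all large $n$ there is a random density $\tilde f_n\in\mathcal F(\beta,L_n)$ with the following properties.*

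1. *$M(\tilde f_n,U_n)=0$. If $f_n$ has no local maximum of positive height outside $U_n$, then $\tilde f_n$ is also unimodal.*
2. *The total variation distance between $\mathbb P_{f_n}^{\otimes n}$ and the mixture $\mathbb E\,\mathbb P_{\tilde f_n}^{\otimes n}$ is at most $\epsilon$.*

*In particular, every $\hat M$ which is honest for $(U_n,L_n)$ satisfies $\mathbb P_{f_n}(\hat M\ge1)\le\alpha+\epsilon$ for large $n$.*

A two-point argument, as used by Low (1997) to rule out adaptive confidence intervals, is not sufficient here. A ridge at a fixed position becomes visible once $\lambda_n\gg w_n/\rho_n$, so this argument loses essentially the factor $\rho_n/w_n$ in the sample size.

## 3 A multiscale confidence bound for the number of modes

Let $U$ be an open cube of side $\rho$ and let $L$ be given. To count modes, a confidence band need not hold everywhere. It suffices that it fails only on small islands, and we test this property on each scale.

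The constants $C_0,J_0,\lambda^*,\lambda_*$ below depend only on $(d,\beta)$, and $K_0$ depends on $(d,\beta,\alpha)$. They are chosen in Section 5.3. Here and in that section, distances refer to the maximum norm $|\cdot|$.

### 3.1 Geometrical preparations

Draw a Poisson variable with mean $3n/4$. If it exceeds $n$, put $\hat M=0$. Otherwise distribute that many observations at random over three groups. We treat these groups as independent Poisson processes $\mathcal N_0,\mathcal N_1,\mathcal N_2$ with intensity $n_0f$, where $n_0=n/4$. The exceptional event cannot cause a false claim, and its probability tends to zero.

For each integer $K\ge K_0$ put $\ell=2^K$. Partition $U$ into cubes of side $\rho/\ell^2$ (*bins*), the bins into cubes of side $\rho/\ell^4$ (*cells*), and each cell into $J_0^d$ congruent *subcells* $q$ of volume $\mathrm v_K$. Let
$$
\Delta_K=C_0L(\rho/\ell^4)^\beta .
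$$
On each bin, let $\hat f_K$ be the maximum of $\Delta_K$ and $\mathcal N_0(\text{bin})/(n_0\operatorname{vol}(\text{bin}))$. Put
$$
\hat\lambda_K=\frac{n_0\mathrm v_K\Delta_K^2}{\max\hat f_K},\qquad e_q=n_0\mathrm v_K\hat f_K|_q .\tag{3.1}
$$
A *bad path* on scale $K$ is a continuous path in $U$ of diameter at least $\rho/\ell$ along which $|f-\hat f_K|>\Delta_K$.

### 3.2 Testing for bad paths

We mark blocks of cells by one of two rules. If neither applies, the scale is discarded. Cells and blocks are identified with their indices in $\mathbb Z^d$.

**Rule (a): $\hat\lambda_K\ge\lambda^*$.** The blocks are the cells. A cell is marked if $|\mathcal N_1(q)-e_q|>n_0\mathrm v_K\Delta_K/8$ for one of its subcells.

**Rule (b): $d=2$ and $\lambda_*/\sqrt K\le\hat\lambda_K<\lambda^*$.** The blocks are squares of $\ell\times\ell$ cells. Let $p_q$ be the probability that a Poisson variable with mean $e_q$ exceeds $\lfloor e_q\rfloor$. For a cell $u$ define
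$$
Y_u=\frac1{J_0}\sum_{q\subset u}\xi_q^{(1)}\xi_q^{(2)},\qquad \xi_q^{(i)}=\frac{\mathbb 1\{\mathcal N_i(q)>\lfloor e_q\rfloor\}-p_q}{\sqrt{p_q(1-p_q)}} .
$$
To decide on a block, set $Y_u=0$ outside $U$ and outside the union of the block and its eight neighbours. Let $r_*=\lceil\log_2(2\log_2K)\rceil$ and $\ell_0=s_0=1$, and for $1\le r\le r_*$ put
$$
K_r=\lfloor K2^{-r-1}\rfloor,\quad \ell_r=2^{K_r}\ell_{r-1},\quad s_r=16K_rs_{r-1}^2,\quad a_r(z)=\frac{\mathbb 1\{z\succ0,\ 4\ell_{r-1}<|z|\le\ell_r\}}{|z|},
$$
where $\succ$ is the lexicographic order. Starting from $F_0\equiv1$, define
$$
F_r(u)=F_{r-1}(u)\sum_va_r(v-u)Y_vF_{r-1}(v),\qquad T=\sum_uY_uF_{r_*}(u).\tag{3.2}
$$
The block is marked if
$$
T>K^{1/4}\ell\sqrt{s_{r_*}}\qquad\text{or}\qquad\sum_{u\in S}Y_u>K^2\operatorname{side}(S)\ \text{ for some square $S$ of cells in the nine blocks.}\tag{3.3}
$$

A *chain* is a sequence of $5dK$ blocks with pairwise distances at least $3$ and consecutive distances equal to $3$. Under either rule, the scale $K$ is *accepted* if in every chain fewer than half of the blocks are marked.

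### 3.3 Counting modes

A *witness* on scale $K$ is an open set $V$ with $\overline V\subset U$ which contains a closed cube $Q'$ of side $\rho/\ell$ such that
$$
\min_{Q'}\hat f_K>\max\{\hat f_K(x):x\in\overline V,\ \operatorname{dist}(x,\partial V)\le\rho/\ell\}+2\Delta_K .\tag{3.4}
$$
Let $\hat M$ be the largest number of pairwise disjoint witnesses on a single accepted scale, and let $\hat M=0$ if no scale is accepted.

**Theorem 3.1.** *For every $n$, every cube $U$ and every $L>0$, the statistic $\hat M$ is honest for $(U,L)$.*

**Theorem 3.2.** *Let Assumption 2.2 hold, and compute $\hat M$ for $(U_n,L_n)$. There is a constant $C=C(g,\beta)$ such that $\liminf\Lambda_n\ge C$ implies $\mathbb P_{f_n}(\hat M\ge M_0)\to1$.*

Hence a constant factor in $\Lambda_n$ separates the regime in which no honest method finds a single mode from the regime in which $\hat M$ finds all of them. We have not optimized the constants and make no claim about the power in small samples.

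## 4 Consequences

Put $n_*=n\sqrt{\log n}$ for $d=2$ and $n_*=n$ for $d\ge3$.

**Corollary 4.1.** *Let $\epsilon>0$. The following statements hold with constants $c,C>0$ which depend on $\epsilon$ and on the objects held fixed.*

1. *(Depth.) Let Assumption 2.2 hold with $U_n,b_n,L_n$ fixed and $\delta_n\to0$. If $\delta_n\ge Cn_*^{-\beta/(2\beta+d)}$, then $\mathbb P(\hat M\ge M_0)\to1$. If $\delta_n\le cn_*^{-\beta/(2\beta+d)}$, every honest bound is positive with asymptotic probability at most $\alpha+\epsilon$.*

2. *(Unimodality.) Let $f$ be a positive smooth density with $[f]_\beta<\infty$ and finitely many critical points, all non-degenerate and at least two of them local maxima. Let $U$ contain them, and let $L_n\to\infty$. Consider tests with level $\alpha$ over the unimodal densities in $\mathcal F(\beta,L_n)$. If $L_n\le cn_*^{\beta/d}$, the test $\mathbb 1\{\hat M\ge2\}$ is consistent against $f$. If $L_n\ge Cn_*^{\beta/d}$, every test has asymptotic power at most $\alpha+\epsilon$.*

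3. *(Localization.) Let $\beta<2$, and let $f\in\mathcal F(\beta,L/2)$ be smooth near a non-degenerate local maximum $x_0$. Let $U_n$ have side $\rho_n\to0$ and centre $x_0+o(\rho_n)$. If $\rho_n\ge Cn_*^{-\beta/(4\beta+2d)}$, then $\mathbb P(\hat M\ge1)\to1$. If $\rho_n\le cn_*^{-\beta/(4\beta+2d)}$, every bound which is honest for $(U_n,L)$ is positive with asymptotic probability at most $\alpha+\epsilon$.*

Eckle et al. (2016) localize non-degenerate modes at the rate $n^{-1/(d+4)}$, up to logarithms. By part 3, this rate is out of reach by a polynomial factor if the claim that the region contains a mode is to be valid for some $\beta<2$. For Lipschitz densities in the plane the attainable rate is $n^{-1/8}(\log n)^{-1/16}$ instead of $n^{-1/6}$.

Without a bound on $L$ nothing can be certified, so the distribution-free univariate theory has no multivariate counterpart.

**Corollary 4.2.** *For any sample size, a test with level $\alpha$ over all unimodal densities with $[f]_\beta<\infty$ has power at most $\alpha$ against every density on $\mathbb R^d$.*

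## 5 Proofs

Constants $c,C$ may change from line to line and never depend on $n$ or $K$. Symbols introduced within a proof are local to it.

### 5.1 Random curves with few intersections

Put $\tau=K$ for $d=2$ and $\tau=1$ for $d\ge3$.

**Proposition 5.1.** *Let $0<\varepsilon\le1/100$. For all large $K$ there is a random sequence $\gamma(0)=0,\gamma(1),\dots,\gamma(2^K)$ in $\mathbb R^d$ with*
$$
\tfrac12|t-s|\le\|\gamma(t)-\gamma(s)\|\le2|t-s|,\qquad\|\gamma(t)-(t,0,\dots,0)\|\le4\varepsilon2^K,\tag{5.1}
$$
*and with the following property. Let $R,c_0>0$, and let $S'$ be an isometric image of an initial segment of a realization of $\gamma$, such that either $0\in S'$ or $\operatorname{dist}(0,S')\ge c_02^K$. Then, for large $K$, the number $H=\#\{t:\operatorname{dist}(\gamma(t),S')\le R\}$ satisfies $\mathbb E\exp(cH/\tau)\le4$ with $c=c(d,\varepsilon,R,c_0)>0$.*

**Proof.** By (5.1), a ball of radius $\varrho$ contains at most $4\varrho+1$ points of $S'$. We call this *linear growth*. Call $t$ a *hit* if it is counted by $H$. Expanding $(1+x)^H$ shows that it suffices to prove
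$$
\sum_{0<t_1<\dots<t_k}\mathbb P(t_1,\dots,t_k\text{ are hits})\le(C\tau)^k\qquad(k\ge1).\tag{5.2}
$$

*The case $d\ge3$.* By Theorem 1.4 of Häggström and Mossel (1998), there is a process $(B_t)$ with $B_0=0$ and steps $\pm1$ such that $\mathbb P(B_{t+s}=x\mid B_0,\dots,B_t)\le Cs^{-3/4}$ for all $t,x$ and $s\ge1$. With an independent copy $B'$, put $\gamma(t)=(t,\varepsilon B_t,\varepsilon B'_t,0,\dots,0)$. Then (5.1) holds.

Condition on the past up to time $t$ and consider $2^i\le s<2^{i+1}$. Only $C2^i$ points of $S'$ are within reach. Each can be within $R$ of $\gamma(t+s)$ for at most $2R+1$ values of $s$, each time with probability at most $C2^{-3i/2}$. Summing over $i$, the conditional expected number of later hits is bounded. This gives (5.2) by induction.

*The case $d=2$.* We identify $\mathbb R^2$ with $\mathbb C$.

**Step 1: construction.** Let $\theta=\varepsilon/\sqrt K$ and $m=\lceil7\log_2K\rceil$. For *levels* $0\le h\le K$ define
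$$
\vartheta_h(s)=\theta\sum_{a\in\mathbb Z}\xi_{h,a}\varphi_{h,a}(s),\qquad\varphi_{h,a}(s)=(1-|s2^{-h}-a|)_+,
$$
with independent $\xi_{h,a}$ uniform on $[-1,1]$. Then $|\vartheta_h|\le\theta$, and $\vartheta_h$ has Lipschitz constant $2\theta2^{-h}$. For each dyadic interval $I\subset\{1,\dots,2^K\}$ let $\eta_I$ be uniform on the unit disc, independently of everything else. With $\vartheta=\sum_h\vartheta_h$, put
$$
\gamma(t)=\sum_{s=1}^t\big(e^{\mathrm i\vartheta(s)}+\zeta(s)\big),\qquad\zeta(s)=\frac\varepsilon K\sum_{I\ni s}\eta_I,\qquad|\zeta|\le2\varepsilon .
$$

For an interval $J$ of integers let $j=\lfloor\log_2|J|\rfloor$ be its level. Let $Z_J$ be the mean of $e^{\mathrm i\vartheta}$ over $J$, and let $\bar Z_J$ be its conditional expectation given the levels $h>j-m$. Then
$$
\bar Z_J=\frac1{|J|}\sum_{s\in J}\pi_J(s)e^{\mathrm i\vartheta^J(s)},\qquad\vartheta^J=\sum_{h>j-m}\vartheta_h,
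$$
with deterministic weights $\pi_J(s)\in[1-\varepsilon^2,1]$. The oscillation of $\vartheta^J$ on $J$ is at most $\omega=2\theta(m+2)=o(1)$. Hence
$$
0.9\le|\bar Z_J|\le1,\qquad|\arg\bar Z_J-\vartheta^J(s)|\le\omega\quad(s\in J).\tag{5.3}
$$

A variable of level $h\le j-m$ changes $Z_J$ by at most $2\theta2^h/|J|$, and at most $4|J|2^{-h}$ variables of that level enter $Z_J$. The sum of the squared changes is at most $K^{-7}$. By McDiarmid's inequality and a union bound, the event
$$
\mathcal G=\{|Z_J-\bar Z_J|\le K^{-2}\text{ for all }J\}
$$
has probability at least $1-4^{K+1}e^{-K^3/2}$.

On $\mathcal G$, the first part of (5.1) follows from (5.3). The second part is trivial for $t<2^K/K$. For larger $t$ and $J=\{1,\dots,t\}$, the sum $\vartheta^J$ has $O(m)$ terms, so that $|\bar Z_J-1|\le\varepsilon^2+o(1)$, and the second part follows again. The required sequence is $\gamma$ conditioned on $\mathcal G$. It suffices to prove (5.2) for the unconditioned law, with all events intersected with $\mathcal G$.

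**Step 2: points in an annulus.** We claim that, whenever $\operatorname{dist}(y,S')\le\varrho/10$,
$$
\#\{z\in S':\big||z-y|-\varrho\big|\le x\}\le C(x+\varrho/K+1).\tag{5.4}
$$
For $x>\varrho/10$ this is linear growth. Otherwise we may assume that $S'$ is a realization of $\gamma$ in $\mathcal G$. Choose $t$ with $|\gamma(t)-y|\le\varrho/10$, and let $t<t'<t''$ be times at which the curve is in the annulus. Then $t'-t$ and $t''-t$ lie in $[0.4\varrho,2.4\varrho]$.

Suppose $t''-t'\ge\varrho/K$. The adjacent intervals $(t,t']$ and $(t',t'']$ have levels differing by at most $m$. By (5.3), the angle between the corresponding chords is at most $6\varepsilon+O(\theta m)$. The angle between $\gamma(t')-\gamma(t)$ and $\gamma(t')-y$ is at most $\arcsin(1/8)$. Therefore
$$
2x\ge|\gamma(t'')-y|-|\gamma(t')-y|\ge\tfrac12|\gamma(t'')-\gamma(t')|\ge\tfrac14(t''-t').
$$
So $t''-t'\le\max(\varrho/K,8x)$ in any case. Times before $t$ are treated alike, and (5.4) follows.

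**Step 3: private variables.** Fix $0=t_0<t_1<\dots<t_k$. The *gaps* $J_i=(t_{i-1},t_i]$ have lengths $l_i$ and levels $j_i$. Write $\bar Z_i=\bar Z_{J_i}$ and $r_i=1+l_i/K$.

Order the gaps by length, breaking ties by index. The *parent* of a gap is the smaller of the nearest larger gaps on its left and on its right, as far as these exist. Let $j_i^+$ be the level of the parent, with $j_i^+=K$ for the largest gap, and put $M_i=j_i^+-j_i$. We assign *private* variables to the gaps as follows.

- If $M_i\ge6m$, the gap is *far*. For each level $j_i+m<h\le j_i^+-2m$ it receives one variable $\xi_{h,a}$ with $\varphi_{h,a}(t_i)\ge1/2$. Put $\sigma_i=\theta\sqrt{M_i}$ and $m_i=1$.
- If $M_i<6m$, the gap is *near*. If $l_i\ge16$, it receives one variable of level $j_i-3$ whose tent $\varphi_{h,a}$ is supported in $J_i$. Otherwise it receives none. Put $\sigma_i=\theta$ and $m_i=m$.

These variables have three properties.

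(A) *A private variable of a gap does not enter $\bar Z_{i'}$ for any larger gap $J_{i'}$.* This is clear for near gaps. For a far gap, the support of the tent is shorter than the parent. Among the larger gaps it can therefore meet only the nearest one on either side, and these use only levels above $j_i^+-m$. In particular, different gaps have different private variables.

(B) *As all private variables vary, $|\bar Z_i|$ changes by at most $Cm_i/K$.* By (A), every private variable entering $\bar Z_i$ has level above $j_i+m$, except for the gap's own variable $\xi$ if it is near. The sum of all levels above $j_i+m$ oscillates by at most $K^{-2}$ on $J_i$. It thus acts on $\bar Z_i$ as a rotation, up to an error $K^{-2}$. For the variable $\xi$, (5.3) gives $\big|\partial|\bar Z_i|/\partial\xi\big|\le\theta\omega\le Cm/K$.

(C) *Given all variables except those private to $J_i$, the probability that $\bar Z_i$ lies in a given disc of radius $x\ge r_i/l_i$ is at most $Cx/\sigma_i$.* By (5.3) the disc confines $\arg\bar Z_i$ to an arc of length $Cx$. For a far gap, $\bar Z_i$ is rotated, up to an error $2K^{-2}$, by a sum of at least $M_i/2$ independent uniform variables with half-widths in $[\theta/2,\theta]$. This sum has a log-concave density bounded by $C/\sigma_i$. As $\sigma_i\le1$, the same bound holds modulo $2\pi$. For a near gap with $l_i\ge16$, (5.3) gives $c\theta\le\partial\arg\bar Z_i/\partial\xi\le2\theta$. For $l_i<16$ the claim is trivial.

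**Step 4: summation.** First let $x_0:=0\in S'$. If all $t_i$ are hits, there are $x_i\in S'$ with $|\gamma(t_i)-x_i|\le R$. Choose dyadic intervals $I_i\subset J_i$ with $|I_i|\ge l_i/4$. Then
$$
\gamma(t_i)-\gamma(t_{i-1})=l_iZ_{J_i}+c_i+\varepsilon|I_i|\eta_{I_i}/K,
$$
where $|c_i|\le2\varepsilon l_i$ and $c_i$ depends only on the $\eta_I$ other than $\eta_{I_1},\dots,\eta_{I_k}$. Integrating out these $k$ variables gives
$$
\mathbb P(\mathcal G,\text{ all }t_i\text{ are hits})\le\prod_i\frac C{r_i^2}\cdot\mathbb E\sum_{x_1,\dots,x_k\in S'}\prod_i\mathbb 1\{|x_i-x_{i-1}-c_i-l_i\bar Z_i|\le Cr_i\}.
$$

Condition on the $c_i$ and on all non-private $\xi_{h,a}$. By (B), the $i$th indicator confines $x_i$ to a fixed annulus around $x_{i-1}+c_i$, with radius in $[0.9l_i,l_i]$ and width $Cm_ir_i$. By (5.4), at most $\prod_iCm_ir_i$ sequences $(x_i)$ contribute. For each of them, integrate out the private variables from the smallest gap to the largest. By (A) and (C) the result is at most $\prod_iCr_i/(l_i\sigma_i)$. Hence
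$$
\mathbb P(\mathcal G,\text{ all }t_i\text{ are hits})\le\prod_i\frac{C\,W(M_i)}{l_i},\qquad W(M)=\begin{cases}m\sqrt K,&M<6m,\\ \sqrt{K/M},&M\ge6m.\end{cases}
$$

The parent relation is the Cartesian tree of the sequence of gaps, so it takes at most $4^k$ forms. Fix one and sum over the lengths, starting from the leaves. The sum of $1/l$ over one level is at most $1$, and $\sum_{M=0}^KW(M)\le6m^2\sqrt K+2K\le3K$. This proves (5.2).

If $\operatorname{dist}(0,S')\ge c_02^K$, then $l_1\ge c2^K$, and we give the first gap no private variable. Private variables of far gaps have level at most $K-2m$, so $\bar Z_1$ involves no private variable at all. By linear growth there are at most $Cr_1$ choices for $x_1$. The factor of the first gap becomes $C/r_1\le CK/l_1$, and its sum over $c2^K\le l_1\le2^K$ is again at most $CK$. ∎

### 5.2 Proof of Theorem 2.3

Use the coordinates $x=x_n+Aw_nz$, where $A$ is a large constant, and put $N=\rho_n/(Aw_n)\to\infty$. We construct a random function $\psi\ge-1/4$, supported in a set of volume at most $CN$ in the interior of $NQ$. Its derivatives of order $0,\dots,p$ will be bounded by a constant independent of $A$. Let $\tilde f_n$ be the density proportional to
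$$
f_n(x)+b_n\delta_n\psi(z).\tag{5.5}
$$
This function is non-negative by (2.1). The second term has seminorm at most $CA^{-\beta}L_n\le L_n/4$ for large $A$. Since $b_n\rho_n^d\le2$, its integral is $O(N^{1-d})$. Hence $\tilde f_n\in\mathcal F(\beta,L_n)$ for large $n$.

**Step 1: the skeleton.** Let $z_1,\dots,z_r$ be the critical points of $g_n(\cdot/N)$. The points $z_i/N$ converge to the critical points of $g$. Let $z_0=Ny_0$, where $y_0$ lies in the interior of $Q$, outside $[0,1]^d$, and on no line through two critical points of $g$.

Apply Proposition 5.1 with $K=\lceil\log_2(N\operatorname{diam}Q)\rceil$. For each $i\ge1$ take an isometric copy of the first $\lceil0.6\|z_i-z_0\|\rceil$ steps of $\gamma$, starting at $z_i$ and directed towards $z_0$. Add its mirror image in the hyperplane bisecting $z_i$ and $z_0$. Let $S$ be the union of these $2r$ pieces.

For small $\varepsilon$, (5.1) shows that each piece crosses its hyperplane. Each piece also keeps distance $cN$ from $\partial(NQ)$ and from all of $z_0,\dots,z_r$ except its starting point. The set $S$ has linear growth, up to the factor $2r$, and its closed $2$-neighbourhood is connected.

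Let $S'$ be an independent copy of $S$, and let $I_R$ be the number of points of $S$ within distance $R$ of $S'$. Proposition 5.1 and Hölder's inequality over the pairs of pieces give, for fixed $R$,
$$
\mathbb E\exp(cI_R/\tau)\le4 .\tag{5.6}
$$

**Step 2: a random displacement.** For $d\ge3$ let $\Phi$ be the identity. For $d=2$ let $\kappa(z)\propto(1-\|z\|^2)_+^{p+1}$. This is the density of the first two coordinates of a uniform point on the unit sphere in $\mathbb R^{2p+6}$.

Let $B_u$, $u\in\mathbb Z^2$, be independent skew-symmetric matrices of norm at most $\pi$ such that $\exp(B_u)$ is Haar distributed on $SO(2p+6)$. Let $\phi$ be smooth, compactly supported and equal to $1$ on $[0,1]^2$. The ordered product $\prod_u\exp(\phi(z-u)B_u)$ is Haar distributed for every $z$, because one of its independent factors is. Let $E(z)$ consist of the first two entries of its first column. The field $E$ has marginal density $\kappa$, uniformly bounded derivatives of each order, and a finite range of dependence.

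With an independent copy $E'$, and with both fields independent of $S$, put
$$
\Phi(z)=z+WE(z/W')+E'(z/W').
$$
The constant $W\ge1$ is chosen below. The constant $W'$ is so large that the first and second derivatives of $\Phi-\mathrm{id}$ have norm at most $1/10$. Then $\Phi$ is a diffeomorphism which moves points by at most $W+1$. The vector $\Phi(z)-z$ has density $\kappa_W*\kappa$, where $\kappa_W=W^{-2}\kappa(\cdot/W)$.

**Step 3: the ridge.** For a small constant $a\le1/4$ define
$$
v(s)=\infty\ \ (s\le0),\qquad v(s)=s^{-1}e^{-1/(a-s)}\ \ (0<s<a),\qquad v(s)=0\ \ (s\ge a).
$$
The function $e^{-v}$ is smooth. On $(0,a)$ we have $(\log v)'\le-1/a$ and $(\log v)''\ge-2a((\log v)')^2$, so that $v''\ge|v'|/(2a)$. With a large constant $R_0$, which for $d=2$ exceeds $W+1$, put
$$
V_S(z)=\sum_{u\in S}v(\|z-u\|-2),\qquad V(z)=V_S(\Phi(z))+\sum_{i=1}^rv(\|z-z_i\|-R_0).
$$
The set $\Pi=\{V=\infty\}$ is connected. It contains $\Phi^{-1}(z_0)$, which lies outside $U_n$.

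Off $\Pi$, each summand of $V$ has the form $v(\varrho(z))$ with $0.9\le\|\nabla\varrho\|\le1.1$ and $|\operatorname{tr}\nabla^2\varrho|\le C(d)$. For small $a=a(d)$, its Laplacian $v''\|\nabla\varrho\|^2+v'\operatorname{tr}\nabla^2\varrho$ is at least the norm of its gradient. Summing, we obtain
$$
\operatorname{tr}\nabla^2V\ge\|\nabla V\|\quad\text{off }\Pi .\tag{5.7}
$$

**Step 4: the pits.** For $d\ge3$ put $P=0$. For $d=2$ we cancel the expected mass of the ridge by isolated radial depressions. Let $\chi=1-e^{-V_S}$ and $\nu=\chi*\kappa_W$, so that
$$
\mathbb E[\chi(\Phi(z))\mid S]=(\nu*\kappa)(z).
$$
Call $y$ *free* if $\operatorname{dist}(\Phi(y),S)>7$. Then $\chi\circ\Phi$ vanishes within distance $2$ of $y$. Linear growth yields $\nu\le C/W$ and $\pi(y):=\mathbb P(y\text{ is free}\mid S)\ge1-C/W$. We take $W$ so large that $\pi\ge1/2$.

From an independent unit-rate Poisson process, keep the points with no other point within distance $2$. They form a process of constant intensity $\iota>0$. Summing over its free points, put
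$$
P_0(z)=\sum_y\frac{\nu(y)}{\iota\,\pi(y)}\,\kappa(z-y).
$$
The summands have disjoint supports, and $0\le P_0\le C/W$. By Campbell's formula,
$$
\mathbb E[\chi(\Phi(z))-P_0(z)\mid S]=0\quad\text{for all }z.\tag{5.8}
$$
Let $P$ be the same sum without the points within distance $R_0+3$ of $\{z_1,\dots,z_r\}$.

In every dimension, put $h=1+\max_Qg$ and
$$
\psi(z)=\big(h-g_n(z/N)\big)\big(1-e^{-V(z)}-P(z)\big).
$$
For large $W$ we have $\psi\ge-1/4$. The function $\psi$ vanishes outside a $C$-neighbourhood of $S$. Near any point only boundedly many terms of $V$ and $P$ are non-zero, so the derivatives of $\psi$ are bounded as required.

**Step 5: no new modes.** On $NQ$, the function (5.5) is an increasing affine function of
$$
g_n(z/N)+\psi(z)=h-\big(h-g_n(z/N)\big)\big(e^{-V(z)}+P(z)\big).
$$
It is constant on $\Pi$. Suppose it has a local maximum at an interior point $z\notin\Pi$. Then $G-\log(e^{-V}+P)$ has a local maximum at $z$, where $G=-\log(h-g_n(\cdot/N))$.

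By non-degeneracy, $\|\nabla g_n\|$ is at least a constant times the distance to the critical points. Hence $\|\nabla G(z)\|\ge cR_0N^{-2}$, while $\|\nabla^2G(z)\|\le CN^{-2}$. For large $R_0$ this gives $\|\nabla G(z)\|>d\|\nabla^2G(z)\|$. There are two cases.

- The point $z$ lies in the support of no pit. Then $G+V$ has a local maximum at $z$, so $\nabla V=-\nabla G$ there. By (5.7), $\operatorname{tr}\nabla^2(G+V)\ge\|\nabla G\|-d\|\nabla^2G\|>0$, a contradiction.
- The point $z$ lies in the support of a pit with centre $y$. Near $z$ the function equals $G+\omega(\|\cdot-y\|)$ with $\omega$ non-decreasing. Its gradient vanishes, so $z\ne y$ and $\omega'=\|\nabla G(z)\|$. Its second derivative in a direction orthogonal to $z-y$ is at least $\omega'/\|z-y\|-\|\nabla^2G\|>0$, again a contradiction.

Thus all local maxima in the interior of $NQ$ lie in $\Pi$. Elsewhere $\tilde f_n$ is locally proportional to $f_n$.

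A bump attains its maximum at a local maximum of positive height. If that point is in $\Pi$, then $\Pi$ cannot meet the boundary of the bump, so the bump contains the connected set $\Pi$. No bump in $U_n$ does this, and no two disjoint bumps do. This proves assertion 1.

**Step 6: the distance of the laws.** Consider Poisson processes whose intensities are $2nf_n$ and $2n$ times (5.5). Let $\psi'$ be an independent copy of $\psi$. The second moment of the mixture likelihood ratio equals
$$
\mathbb E\exp(2A^d\lambda_nO),\qquad O=\int\frac{\psi(z)\psi'(z)}{1+\delta_ng_n(z/N)}\,dz .
$$
For $d\ge3$ and a suitable constant $R$, we have $O\le C(1+I_R)$. By (5.6) and Jensen's inequality, the second moment is at most $e^{C\lambda_n}$ when $\lambda_n$ is small.

For $d=2$, the function $1-e^{-V}-P$ equals $\chi\circ\Phi-P_0$ outside a set of bounded area. Making this replacement in $\psi$ and $\psi'$ changes $O$ by at most $C$. Split the resulting integral into unit squares. Given $S$ and $S'$, the contributions are bounded, have a bounded range of dependence, and are centred by (5.8). At most $CI_R$ of them can be non-zero. Divide them into boundedly many classes of independent variables, and apply Hölder's inequality and Hoeffding's lemma. This gives
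$$
\mathbb E\exp(2A^2\lambda_nO)\le e^{C\lambda_n}\,\mathbb E\exp(C\lambda_n^2I_R)\le\exp(C\lambda_n+C\lambda_n^2K)
$$
when $\lambda_n^2K\asymp\Lambda_n^2$ is small.

In both cases the total variation distance of the Poisson laws is at most $\epsilon/2$ if $\Lambda_n$ is small enough. Under either law there are at least $n$ points with probability tending to one. A random selection of $n$ of them is then a sample from $f_n$ or $\tilde f_n$, respectively. This proves assertion 2. ∎

### 5.3 Proofs of the results of Section 3

**Lemma 5.2.** *The constants $C_0$ and $J_0$ can be chosen such that the following holds for $f\in\mathcal F(\beta,L)$ and $s\in\mathbb R$. If $|f-s|>\Delta_K$ at some point of a cell, then the mean of $f$ over one of its subcells differs from $s$ by at least $\Delta_K/4$.*

**Proof.** For large $C_0$, a Taylor polynomial $P$ of degree $\lceil\beta\rceil-1$ satisfies $|f-P|\le\Delta_K/8$ on the cell. Thus $\sup|P-s|\ge7\Delta_K/8$ there. By equivalence of norms on polynomials, $P$ oscillates by at most $\frac12\sup|P-s|$ on each subcell if $J_0$ is large. On a subcell whose closure contains a maximizer of $|P-s|$, the mean of $f-s$ has modulus at least $(7/16-1/8)\Delta_K$. ∎

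**Lemma 5.3.** *We have $p_q(1-p_q)\asymp\min(1,e_q)$. If $\mathcal N_1(q)$ has mean $e'$, then*
$$
c\min\Big(1,\frac{|e'-e_q|}{\sqrt{e_q}}\Big)\le|\mathbb E\xi_q^{(1)}|\le C\frac{|e'-e_q|}{\sqrt{e_q}} .
$$

**Proof.** Let $k=\lfloor e_q\rfloor$. The probability that a Poisson variable with mean $x$ exceeds $k$ has derivative $e^{-x}x^k/k!$. By Stirling's formula this is at most $C(1+e_q)^{-1/2}$ for all $x\ge0$. It is at least $c(1+e_q)^{-1/2}$ if also $|x-e_q|\le\sqrt{e_q}/2$. Both claims follow by integration. ∎

A set of cells or blocks is called *connected* if it is connected by steps of length one in the maximum norm.

**Lemma 5.4.** *Let the $Y_u$ be independent and vanish outside a square of side $3\ell$ in $\mathbb Z^2$, where $\ell=2^K$. Assume*
$$
|Y_u|\le K,\qquad\mu_u:=\mathbb EY_u\ge0,\qquad\operatorname{Var}Y_u\le2+K\mu_u .\tag{5.9}
$$
*There is an absolute constant $A_0$ such that, uniformly as $K\to\infty$, the probability of the event (3.3)*

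1. *tends to $0$ if all $\mu_u\le\ell^{-2}$;*
2. *tends to $1$ if $\mu_u\ge A_0/\sqrt K$ on a connected set $\Gamma$ of diameter at least $\ell$.*

**Proof.** By Hoeffding's inequality, the sum over a square of side $s$ deviates from its mean by $K^2s/2$ or more with probability at most $2e^{-K^2/8}$. There are at most $(3\ell)^3$ squares, so in case 1 the second event in (3.3) has vanishing probability. If some square has $\sum_S\mu_u>2K^2\operatorname{side}(S)$, that event has probability tending to one. It therefore remains to study $T$ under the condition
$$
\sum_{u\in S}\mu_u\le2K^2\operatorname{side}(S)\quad\text{for all squares }S,\tag{5.10}
$$
which holds automatically in case 1.

We have $\min_rK_r\to\infty$, $\ell_{r_*}\le\sqrt\ell$, $\sum_za_r(z)^2\le4K_r$ and $\sum_za_r(z)\le4\sqrt\ell$. By (5.10), $\sum_va_r(v-u)\mu_v\le CK^3$.

By induction, $F_r(u)$ depends only on the $Y_v$ with $v\succ u$ and $|v-u|\le2\ell_r$. Hence the two factors defining $F_r(u)$ in (3.2) are independent. Moreover, the variables $(Y_v-\mu_v)F_r(v)$ are centred and pairwise orthogonal.

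*The variance.* Let $\phi_r(u)=\mathbb EF_r(u)^2$. All sums run over the square of side $3\ell$. Writing $Y_v=(Y_v-\mu_v)+\mu_v$, we get
$$
\phi_r(u)\le\phi_{r-1}(u)\Big[2\sum_va_r(v-u)^2(2+K\mu_v)\phi_{r-1}(v)+2\Big(\sum_va_r(v-u)\mu_v\sqrt{\phi_{r-1}(v)}\Big)^2\Big].\tag{5.11}
$$
Thus $\max\phi_r\le K^7(\max\phi_{r-1})^2$. Since $2^{r_*}\le4\log_2K$, all $\phi_r(u)$ and all $s_r$ are bounded by $B:=K^{28\log_2K}=\ell^{o(1)}$.

Put $D_r=\sum_u(\phi_r(u)-s_r)_+$, so that $D_0=0$. The bracket in (5.11) is at most $16K_rs_{r-1}+E(u)$, where
$$
E(u)=4\sum_va_r(v-u)^2(\phi_{r-1}(v)-s_{r-1})_++CK^3B\sum_va_r(v-u)\mu_v .
$$
By (5.10), $\sum_uE(u)\le16KD_{r-1}+CK^5B\ell^{3/2}$. Hence
$$
D_r\le32KBD_{r-1}+CK^5B^2\ell^{3/2},
$$
and $D_{r_*}\le\ell^{3/2+o(1)}$. Splitting $T$ in the same way, and using the range of dependence of $F_{r_*}$, we obtain
$$
\operatorname{Var}T\le2\sum_u(2+K\mu_u)\phi_{r_*}(u)+2B\sum_{|u-v|\le4\sqrt\ell}\mu_u\mu_v\le36\,s_{r_*}\ell^2+\ell^{3/2+o(1)}\le Cs_{r_*}\ell^2 .\tag{5.12}
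$$
In case 1 we have $\mathbb ET\le9\sqrt B=o(\ell)$, and Chebyshev's inequality proves the assertion.

*The mean in case 2.* The numbers $m_r(u)=\mathbb E[Y_uF_r(u)]$ are non-negative and satisfy
$$
m_r(u)=m_{r-1}(u)\sum_va_r(v-u)m_{r-1}(v).
$$
Put $G_0=A_0/\sqrt K$ and $G_r=c_1K_rG_{r-1}^2$ with a small absolute constant $c_1$. We claim that
$$
\sum_{|u-x|\le\ell_r}m_r(u)\ge G_r\ell_r\qquad\text{for all }x\in\Gamma.\tag{5.13}
$$
This is clear for $r=0$.

For the induction step write $l=\ell_{r-1}$ and $k=\lfloor\ell_r/(100l)\rfloor$. Let $Z$ be a maximal subset of $\Gamma$ with pairwise distances exceeding $8l$. For each $x\in\Gamma$, the set $\Gamma$ contains points at every integer distance up to $\ell/2$ from $x$. So there are distinct $z_1(x),\dots,z_k(x)\in Z$ with $\big||z_i(x)-x|-20il\big|\le8l$.

Consider the pairs $\{z,z_i(z)\}$ with $z\in\{z_1(x),\dots,z_k(x)\}$ and $i\le k$. Each unordered pair occurs at most twice, and the balls of radius $l$ around the points of $Z$ are disjoint. If $|u-z|\le l$ and $|v-z_i(z)|\le l$, then $u$ and $v$ are within $\ell_r$ of $x$, and $10l\le|u-v|\le30il\le\ell_r$. The term $m_{r-1}(u)m_{r-1}(v)/|u-v|$ therefore appears on the left of (5.13). By the induction hypothesis, the left side is at least
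$$
\frac k2\sum_{i=1}^k\frac{(G_{r-1}l)^2}{30il}\ge c_1K_rG_{r-1}^2\ell_r ,
$$
which proves (5.13). Summing over disjoint balls centred on $\Gamma$ gives $\mathbb ET\ge cG_{r_*}\ell$.

The ratios $x_r=G_r^2/s_r$ satisfy $x_r\ge c_2K2^{-r}x_{r-1}^2$ with an absolute constant $c_2\le1$. Hence $y_r=c_2K2^{-r-2}x_r$ satisfies $y_r\ge y_{r-1}^2$. Choose $A_0$ such that $y_0=c_2A_0^2/4\ge2$. Then $y_{r_*}\ge K^2$ and $x_{r_*}\ge K$. Thus $\mathbb ET\ge c\sqrt{Ks_{r_*}}\,\ell$, and the assertion follows from (5.12) and Chebyshev's inequality. ∎

Put $p_0=7^{-2d}/16$. Among $5dK$ independent events of probability at most $p_0$, at least half occur with probability at most
$$
(2\sqrt{p_0})^{5dK}=(2\cdot7^d)^{-5dK}.\tag{5.14}
$$

**Proof of Theorem 3.1.** Fix $f\in\mathcal F(\beta,L)$ and condition on $\mathcal N_0$. Consider a scale which is not discarded, and suppose that it has a bad path. We first show that each block met by this path is marked with probability at least $1-p_0$.

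By Lemma 5.2, every cell met by the path has a subcell $q$ whose expected count $e'$ satisfies $|e'-e_q|\ge2x$, where $x=n_0\mathrm v_K\Delta_K/8$. Under rule (a), Chebyshev's inequality bounds the probability of no mark by
$$
\frac{4e'}{|e'-e_q|^2}\le\frac{e_q}{x^2}+\frac2x\le\frac{80}{\hat\lambda_K}.
$$
This is at most $p_0$ for $\lambda^*=512J_0^d/p_0$.

Under rule (b) we have $e_q\ge\hat\lambda_K\ge\lambda_*/\sqrt K$. A two-valued standardized variable satisfies $\xi^2=1+k_q\xi$, and here $k_q^2\le1/(p_q(1-p_q))\le C\sqrt K$ by Lemma 5.3. Since $\mu_u=J_0^{-1}\sum_{q\subset u}(\mathbb E\xi_q^{(1)})^2$, condition (5.9) holds for large $K$. On the cells met by the path, Lemma 5.3 gives
$$
\mu_u\ge c\min(1,\hat\lambda_K)\ge A_0/\sqrt K
$$
if $\lambda_*$ and then $K_0$ are chosen large. These cells form a connected set of diameter at least $\ell^3-1$. Starting in the given block, we find a connected subset of diameter at least $\ell$ within the nine blocks. Lemma 5.4 now applies, and its error probability is at most $p_0$ for large $K_0$.

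The blocks met by the bad path contain a lattice path whose ends are at distance at least $\ell^2-1\ge15dK$. Let $B_1$ be its first block. Let $B_{i+1}$ be the block following its last visit to the $2$-neighbourhood of $B_i$. This produces a chain. Its marks depend on disjoint regions and are independent. By (5.14), the scale is accepted with probability at most $2^{-5dK}$. For large $K_0$, it follows that with probability at least $1-\alpha$ no accepted scale has a bad path.

On this event let $V$ be a witness on an accepted scale, and let $t$ be the maximum in (3.4) plus $\Delta_K$. An edge of $Q'$ is not a bad path, so $f(y)>t$ for some $y\in Q'$. By (3.4), $\operatorname{dist}(y,\partial V)>\rho/\ell$.

Let $V'$ be the component of $\{f>t\}$ containing $y$. A path in $V'$ from $y$ to its first point on $\partial V$ would end with a piece of diameter at least $\rho/\ell$ lying within distance $\rho/\ell$ of $\partial V$. This piece would be a bad path. Hence $V'\subset V$, and $V'$ is a bump because $f=t$ on $\partial V'$. Disjoint witnesses yield disjoint bumps, so $\hat M\le M(f,U)$. ∎

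**Proof of Theorem 3.2.** Choose disjoint closed balls in $(0,1)^d$ around the local maxima of $g$, and a number $\eta\in(0,1/2]$, such that each maximum exceeds the values on the boundary of its ball by at least $4\eta$. Let $K$ be the smallest integer with $\Delta_K\le\eta b_n\delta_n$. Then
$$
\Delta_K\asymp b_n\delta_n,\qquad\rho_n/\ell^4\asymp w_n,\qquad K\asymp\log(\rho_n/w_n)\to\infty .
$$
We may assume $\Lambda_n\ge1$, so that $\lambda_n\ge c/\sqrt K$.

The density $f_n$ oscillates by at most $C\Delta_K\ell^{-2}$ on a bin. By Bernstein's inequality, the histogram deviates from its expectation on a given bin by more than $\Delta_K\ell^{-3/2}/2$ with probability at most $2\exp(-c\lambda_n\ell^{2d-3})$. There are $\ell^{2d}$ bins, and $f_n\ge\Delta_K$ on $U_n$. With probability tending to one we therefore have
$$
\sup_{U_n}|\hat f_K-f_n|\le\Delta_K\ell^{-3/2}.\tag{5.15}
$$

Condition on such a realization of $\mathcal N_0$. Then $\hat\lambda_K\asymp\lambda_n$, with constants depending only on $g$ and $\beta$. So one of the two rules applies if $\liminf\Lambda_n$ is large enough.

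Under rule (a), Chebyshev's inequality shows that a cell is marked with probability at most $512J_0^d/\hat\lambda_K\le p_0$. Under rule (b), Lemma 5.3 and (5.15) give $\mu_u\le C\lambda^*\ell^{-3}\le\ell^{-2}$, and Lemma 5.4 yields the same bound $p_0$ for each block.

There are at most $\ell^{4d}(7^d)^{5dK}$ chains. By (5.14), the scale is accepted with probability at least $1-2^{-dK}$. Finally, (5.15) and the uniform convergence $g_n\to g$ show that the $M_0$ rescaled open balls are witnesses for large $n$. ∎

### 5.4 Proofs of the results of Section 4

**Proof of Corollary 4.1.** We identify $\lambda_n$ and $\rho_n/w_n$ in each case.

In part 1, $\lambda_n\asymp n\delta_n^{2+d/\beta}$ and $\rho_n/w_n\asymp\delta_n^{-1/\beta}$.

In part 2, take $\delta_n=1$ and let $b_n$ be the minimum of $f$ on the enlarged cube. Then $\lambda_n\asymp nL_n^{-d/\beta}$ and $\rho_n/w_n\asymp L_n^{1/\beta}$, and the densities $\tilde f_n$ of Theorem 2.3 are unimodal.

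In part 3, take $b_n=f(x_0)$ and $\delta_n=\rho_n^2$. By Taylor's formula, $g_n$ converges to a strictly concave quadratic function with its maximum at the centre of the unit cube. Here $\lambda_n\asymp n\rho_n^{4+2d/\beta}$, and $\rho_n/w_n\asymp\rho_n^{1-2/\beta}\to\infty$ because $\beta<2$.

In each case $\Lambda_n/n$ is eventually monotone in the varying parameter, and $\Lambda_n\asymp1$ at the stated rate. The claims follow from Theorems 2.3, 3.1 and 3.2. ∎

**Proof of Corollary 4.2.** Let $f$ be a finite mixture of normal densities with a common covariance matrix $\sigma^2I$. Its critical points lie in the convex hull of the means. Multiplying $f$ by $e^{\langle a,x\rangle}$ and normalizing gives a mixture of the same kind. By Sard's theorem applied to $\nabla\log f$, its critical points are non-degenerate for almost every $a$. Mixtures with finitely many critical points, all non-degenerate, are therefore dense in total variation among all densities.

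For such a mixture, apply Theorem 2.3 as in part 2 above, with $L_n=e^n$, so that $\Lambda_n\to0$. A test based on a fixed number of observations then has power at most $\alpha+\epsilon$ for every $\epsilon>0$. Since its power is continuous in total variation, the bound $\alpha$ extends to every density. ∎
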